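\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BN}{\mathcal{BN}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Mukai's program via slope stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feyzbakhsh proved that a K3 surface of Picard rank one and genus $g\geq 11$,
with $g-1$ composite, can be recovered from any curve in its primitive linear
system, as a Fourier--Mukai partner of a Brill--Noether locus of vector bundles
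on the curve. We give a short proof which uses neither Bridgeland stability
conditions nor wall-crossing. It rests on one elementary inequality for the
slope-stable factors of a Lazarsfeld--Mukai bundle, which determines both the
points and the tangent spaces of the Brill--Noether locus.
\end{abstract}

\maketitle

\section{Introduction}

Mukai's program \cite[Section 10]{Muk01} asks for a K3 surface to be rebuilt
from the vector bundles on one of its hyperplane sections. The aim of this paper
is a simple proof of the following theorem of Feyzbakhsh \cite{Fey1}. We work
over $\mathbb{C}$.

\begin{Thm}\label{thm:main}
Let $X$ be a K3 surface with $\Pic(X)=\mathbb{Z}H$, where $H$ is ample and
$H^2=2g-2$. Assume that $g\geq 11$ and that $g-1$ is composite. Then every curve
$C\in|H|$, smooth or not, determines $X$: up to isomorphism, no other K3 surface
of Picard rank one and genus $g$ contains $C$. More precisely, $X$ is obtained
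as a (twisted) Fourier--Mukai partner of a Brill--Noether locus of vector
bundles on $C$.
\end{Thm}

Fix a factorisation
\[
g-1=rs,\qquad r\geq 2,\quad s\geq 5 .
\]
For instance, one may take for $r$ the smallest prime factor of $g-1$. The
further condition $s\geq r$ of \cite{Fey1} will not be needed. Two moduli spaces
are attached to this choice. On the surface there is the moduli space
$M=M_{X,H}(v)$ of Gieseker semistable sheaves with Mukai vector $v=(r,H,s)$. It
is a K3 surface, and its points are slope-stable vector bundles. On the curve
there is the Brill--Noether locus $\BN=M_C(r,2rs,r+s)$ of semistable bundles $F$
of rank $r$ and degree $2rs$ with $h^0(F)\geq r+s$, endowed with its
determinantal scheme structure.

\begin{Thm}\label{thm:iso}
For every $C\in|H|$, restriction to $C$ is an isomorphism of schemes
\[
\psi\colon M\longrightarrow \BN,\qquad E\longmapsto E|_C .
\]
Every $F\in\BN$ is stable and satisfies $h^0(F)=r+s$.
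\end{Thm}

In particular $\BN$ is a K3 surface. Choose a $(1\times\alpha)$-twisted universal
bundle $\cU$ on $C\times\BN$, where $\alpha\in\operatorname{Br}(\BN)$, and a
polarisation $H'$ of $\BN$. Let $v'$ be the twisted Mukai vector of
$\cU|_{p\times\BN}$ for $p\in C$. These data make no reference to $X$.

\begin{Thm}\label{thm:rec}
Let $Y$ be a K3 surface of Picard rank one and genus $g$ containing $C$. Then
$D^b(Y)\simeq D^b(\BN,\alpha)$, and $Y$ is isomorphic to the moduli space
$M^{\alpha}_{\BN,H'}(v')$ of $H'$-semistable $\alpha$-twisted sheaves on $\BN$
with Mukai vector $v'$. The isomorphism takes $p\in C$ to $\cU|_{p\times\BN}$.
\end{Thm}

Theorem \ref{thm:main} follows at once from Theorem \ref{thm:rec}.

\subsection{Previous work}
Ciliberto, Lopez and Miranda \cite{CLM} showed that for $g=11$ and $g\geq13$ a
general hyperplane section of a general K3 surface of genus $g$ determines the
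surface. An explicit reconstruction was found by Mukai \cite{Muk96} for $g=11$,
and by Arbarello, Bruno and Sernesi \cite{ABS} for general pairs $(X,C)$ with
$g\equiv3 \pmod 4$ and $g\geq15$. Both use bundles of rank two.

Theorems \ref{thm:main}--\ref{thm:rec} were proved in \cite{Fey1}, for $s\geq r$,
by wall-crossing in the space of Bridgeland stability conditions. That proof
locates walls for several objects, and bounds $h^0(F)$ by the length of a
Harder--Narasimhan polygon. The same method handles the case where $g-1\geq13$
is prime \cite{Fey2}, non-primitive curves \cite{CLW}, and moduli spaces of
higher dimension \cite{Fey3}. We do not treat these extensions.

The work closest to ours is that of Bakker and Farkas \cite[Section 2]{BF} on
Mercat's conjecture. Extending the construction of Lazarsfeld \cite{Laz}, they
attach to a globally generated sheaf $F$ of rank two on $C$ the kernel $K$ of
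$H^0(F)\otimes\cO_X\to F$. In the extremal case they extend $F$ to $X$ by
dividing $H^0(F)\otimes\cO_X$ by the destabilising subsheaf of $K$. This gives
the surjectivity of $\psi$ for $r=2$. We take this construction from them, and
Step 3 in the proof of Proposition \ref{prop:lift} follows their argument. In
rank two $c_1(K)=-2H$, so $K$ has at most two stable factors. What we add is the
control of the factors in arbitrary rank (Section \ref{sec:bound}), a choice of
sections which removes the assumption of global generation, and the observation
that the same estimate gives the scheme structure of $\BN$.

Two further ideas are borrowed. Proposition \ref{prop:res} is an instance of the
elementary transformation argument behind the restriction theorems of Bogomolov
and Langer; see \cite[Section 7.3]{HL} and \cite[Section 5]{Lan}. The reduction
of the tangent space computation to the vanishing in Proposition \ref{prop:ext}
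comes from \cite{Fey1}, where that vanishing is proved by wall-crossing.

\subsection{The strategy of the proof}
Suppose that $F=E|_C$ with $E\in M$. One expects the kernel $K$ of
$H^0(F)\otimes\cO_X\to F$ to be an extension of $E(-H)$ by the kernel $E'$ of
$H^0(E)\otimes\cO_X\to E$, with $E'$ stable. We show that this shape is forced
numerically: every torsion-free sheaf with the Mukai vector of $K$, and with all
slopes in $(-1,0)$, has exactly two stable factors, whose Mukai vectors are those
of $E'$ and $E(-H)$. The proof consists in adding up Mukai's inequality
$v^2\geq-2$ over the factors.

We apply this statement twice. Applied to the kernel attached to an arbitrary
$F\in\BN$, it produces $E'$, hence $E$, and shows that $\psi$ is bijective.
Applied to an extension of $E'$ by $E(-H)$, that is, with the factors in the
opposite order, it shows that the extension splits. This makes $\BN$ smooth.

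\subsection*{Plan of the paper}
Section \ref{sec:slope} recalls the standard facts that we use. The numerical
argument occupies Section \ref{sec:bound}. In Section \ref{sec:BN} we pass from
bundles on $X$ to bundles on $C$ and back, and Section \ref{sec:final} completes
the proofs of the theorems.

\section{Slope stability on K3 surfaces}\label{sec:slope}

From now on $\Pic(X)=\mathbb{Z}H$ and
\[
H^2=2n,\qquad n=g-1=rs,\qquad r\geq2,\quad s\geq5 .
\]

\subsection{Stable factors}
The Mukai vector of a coherent sheaf $A$ on $X$ is
\[
v(A)=\big(\rk A,\ c_1(A),\ \chi(A)-\rk A\big)=(a,cH,b).
\]
We write $c_1(A)\leq0$ to mean $c\leq 0$. The slope of $A$ is $\mu(A)=c/a$ when
$a>0$. A \emph{stable} sheaf on $X$ means a $\mu$-stable torsion-free sheaf. Such
a sheaf is simple, so Riemann--Roch and Serre duality give
$2ab-2nc^2=\chi(A,A)\leq2$. This is Mukai's inequality:
\begin{equation}\label{eq:mukai}
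b\leq\frac{nc^2+1}{a}\qquad\text{for $A$ stable.}
\end{equation}
Refining the Harder--Narasimhan filtration of a torsion-free sheaf $A\neq 0$ gives a
filtration whose successive quotients are stable, with non-increasing slopes
\cite[Section 1.6]{HL}. We call these quotients \emph{stable factors} of $A$, and
denote the largest and smallest of their slopes by $\mu^+(A)$ and $\mu^-(A)$.

An injection between sheaves with the same Mukai vector is an isomorphism, since
its cokernel has Hilbert polynomial zero. Hence so is any non-zero map between
stable sheaves with the same Mukai vector.

\begin{Lem}\label{lem:trivial}
Let $A$ be a torsion-free sheaf on $X$ which is generically generated by global
sections. If $c_1(A)\leq0$, then $A\cong\cO_X^{\oplus \rk A}$.
\end{Lem}

\begin{proof}
General sections give an injection $\cO_X^{\oplus \rk A}\to A$ with torsion
cokernel. As $c_1(A)\leq0$, the cokernel has finite support. The composite
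$\cO_X^{\oplus \rk A}\to A\subset A^{\vee\vee}$ is then a map of vector bundles
which is an isomorphism outside a finite set, hence everywhere.
\end{proof}

A curve $C\in|H|$ is integral, because $H$ generates $\Pic(X)$. We regard sheaves
on $C$ as sheaves on $X$. A torsion-free sheaf $G$ of rank $\rho$ on $C$ has
\[
v(G)=(0,\rho H,\chi(G)),\qquad \deg G=\chi(G)+\rho n,
\]
and (semi)stability on $C$ refers to the slope $\deg G/\rho$. The bundles in
$\BN$ have slope $2s$.

\subsection{The moduli space $M$}
Since $v=(r,H,s)$ has first Chern class $H$, a sheaf $E$ with $v(E)=v$ is Gieseker
semistable if and only if it is stable. It is then locally free: if
$E^{\vee\vee}/E$ has length $\ell$, then \eqref{eq:mukai} for $E^{\vee\vee}$ reads
$s+\ell\leq s+1/r$. As $v$ is primitive and isotropic, $M$ is a (non-empty)
projective K3 surface, with tangent space $\Ext^1_X(E,E)\cong\mathbb{C}^2$ at $E$;
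see \cite{Muk87} or \cite[Chapter 10]{Huy}. Two more Mukai vectors will appear:
\[
u=(s,-H,r),\qquad w=v(E(-H))=\big(r,\,(1-r)H,\,s(r-1)^2\big).
\]
Their slopes satisfy
\begin{equation}\label{eq:slopes}
-1<\frac{1-r}{r}<-\frac1s<0 .
\end{equation}

To pass from Theorem \ref{thm:iso} to Theorem \ref{thm:rec} we use, as does
\cite{Fey1}, the Fourier--Mukai duality between $X$ and $M$. It does not involve
the curve. See \cite{Muk87,Cal}, \cite[Theorem 4.3 and Corollary 4.5]{Yos1} and
\cite[Theorem 2.7.1]{Yos2}.

\begin{Thm}[Mukai, C\u{a}ld\u{a}raru, Yoshioka]\label{thm:dual}
The surface $M$ has Picard rank one, and $X\times M$ carries a
$(1\times\beta)$-twisted universal bundle $\cE$ for some
$\beta\in\operatorname{Br}(M)$. Any such $\cE$ induces an equivalence
$D^b(X)\simeq D^b(M,\beta)$. For a polarisation $H'$ of $M$, the twisted bundles
$\cE|_{x\times M}$ are Gieseker stable, and $x\mapsto\cE|_{x\times M}$ is an
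isomorphism from $X$ onto the moduli space of $H'$-semistable $\beta$-twisted
sheaves on $M$ with their Mukai vector.
\end{Thm}

\section{An upper bound for the Euler characteristic}\label{sec:bound}

We bound the last entry of the Mukai vector of a sheaf with slopes in $(-1,0)$,
and describe the extremal case. All the arithmetic is in the following lemma.

\begin{Lem}\label{lem:D}
Let $(c_1,e_1),\dots,(c_m,e_m)$ be pairs of positive integers with
$\rho=\sum c_i\geq2$ and $\sigma=\sum e_i\geq5$. Put
\[
D=\frac1\rho+\frac1\sigma+\sum_{i=1}^m\frac{c_ie_i}{c_i+e_i}.
\]
If $m=2$ and the pairs are $(1,\sigma-1)$ and $(\rho-1,1)$, then $D=2$. In all
other cases $D>\frac{21}{10}$.
\end{Lem}

\begin{proof}
The first assertion is immediate. If $m=1$, then $D=x+1/x$ with
$x=\rho\sigma/(\rho+\sigma)\geq\frac{10}7$, so $D\geq\frac{149}{70}$.

Let $m\geq2$, and view $D$ as a function of real variables $c_i,e_i\geq1$. It is
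non-decreasing in each variable. Indeed $\rho\geq c_i+1$, so
\[
\frac{\partial D}{\partial c_i}=\Big(\frac{e_i}{c_i+e_i}\Big)^2-\frac1{\rho^2}
\geq\frac1{(c_i+1)^2}-\frac1{\rho^2}\geq0,
\]
and symmetrically for $e_i$. If $m\geq3$, lowering all variables to $1$ gives
$D\geq\frac2m+\frac m2\geq\frac{13}6$. If $m=2$, we may assume $e_1\geq3$, and
outside the exceptional case we have $c_1\geq2$ or $e_2\geq2$. So $D$ is at least
its value at $(2,3),(1,1)$ or its value at $(1,3),(1,2)$. These values are
$\frac{137}{60}$ and $\frac{127}{60}$. All four bounds exceed $\frac{21}{10}$.
\end{proof}

\begin{Prop}\label{prop:key}
Let $K$ be a torsion-free sheaf on $X$ with $-1<\mu^-(K)\leq\mu^+(K)<0$. Write
$v(K)=(\rho+\sigma,-\rho H,b)$ and assume that
\[
\rho\leq r,\qquad \sigma\geq s,\qquad b\geq\rho+\sigma+\rho(n-2s).
\]
Then all three inequalities are equalities, and there is an exact sequence
\[
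0\to K_1\to K\to K_2\to0
\]
with $K_1$ and $K_2$ stable, $v(K_1)=u$ and $v(K_2)=w$.
\end{Prop}

\begin{proof}
Let $K_1,\dots,K_m$ be stable factors of $K$, in order of non-increasing slope,
and write $v(K_i)=(c_i+e_i,-c_iH,b_i)$. The hypothesis on slopes says that $c_i$
and $e_i$ are positive. Their sums are $\rho$ and $\sigma$. By \eqref{eq:mukai},
\begin{equation}\label{eq:bi}
b_i\leq\frac{nc_i^2+1}{c_i+e_i}=nc_i-n\,\frac{c_ie_i}{c_i+e_i}+\frac1{c_i+e_i}.
\end{equation}
Summing over $i$ and using the lower bound for $b=\sum b_i$, we get
\begin{equation}\label{eq:sum}
n\sum_i\frac{c_ie_i}{c_i+e_i}+\rho+\sigma-2s\rho\ \leq\ \varepsilon,
\qquad\text{where}\quad
\varepsilon=\sum_i\frac1{c_i+e_i}\leq\frac m2\leq\frac\rho2 .
\end{equation}
If $\rho=1$, the left side is at least $n/2+1+s-2s\geq1$, which is too large.
So $\rho\geq2$. With $D$ as in Lemma \ref{lem:D} and $n=rs$, inequality
\eqref{eq:sum} becomes
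\begin{equation}\label{eq:three}
n(D-2)+(r-\rho)\Big(2s-1-\frac s\rho\Big)+(\sigma-s)\Big(1+\frac r\sigma\Big)
\leq\varepsilon .
\end{equation}
All three terms on the left are non-negative. Since $s\geq5$ we have
$\varepsilon\leq r/2\leq n/10$, so $D\leq\frac{21}{10}$. By Lemma \ref{lem:D},
$m=2$ and the pairs $(c_i,e_i)$ are $(1,\sigma-1)$ and $(\rho-1,1)$. Hence
$\varepsilon=\frac1\sigma+\frac1\rho<1$. The coefficients of $r-\rho$ and
$\sigma-s$ in \eqref{eq:three} exceed $1$, so $\rho=r$ and $\sigma=s$.

By \eqref{eq:slopes}, $K_1$ is the factor of rank $s$ and $K_2$ the factor of rank
$r$. As the $b_i$ are integers, \eqref{eq:bi} gives $b_1\leq r$ and
$b_2\leq s(r-1)^2$. On the other hand
\[
b_1+b_2=b\geq r+s+r(n-2s)=r+s(r-1)^2 .
\]
Thus equality holds throughout.
\end{proof}

\section{The Brill--Noether loci}\label{sec:BN}

Fix $C\in|H|$, and let $t\in H^0(\cO_X(H))$ be its equation.

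\subsection{From the surface to the curve}

\begin{Prop}\label{prop:res}
For $E\in M$, we have $h^0(E)\geq r+s$, the map $H^0(E)\to H^0(E|_C)$ is
injective, and $E|_C$ is stable of degree $2rs$. In particular $E|_C\in\BN$.
\end{Prop}

\begin{proof}
Stability of $E$ gives $H^2(E)=\Hom(E,\cO_X)^*=0$ and $H^0(E(-H))=0$. The first
two claims follow, since $\chi(E)=r+s$. The degree of $E|_C$ is $H^2=2rs$.

Let $Q$ be a torsion-free quotient of $E|_C$ of rank $q$, with $0<q<r$. We must
show $\deg Q>2sq$. The kernel $A$ of $E\to Q$ has
\[
v(A)=\big(r,\,-(q-1)H,\,s-\chi(Q)\big).
\]
Every subsheaf of $A$ has $c_1\leq0$: this follows from the stability of $E$ if
its rank is less than $r$, and from $c_1(A)\leq0$ otherwise. Moreover $A$ contains
the stable sheaf $E(-H)$, which has the same rank, so
$\mu^-(A)\geq\mu(E(-H))>-1$. The stable factors of $A$ therefore have Mukai
vectors $(a_i,-c_iH,b_i)$ with $0\leq c_i<a_i$ and $\sum c_i=q-1$. Hence
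\[
\frac{c_i}{a_i}\leq\frac{c_i}{c_i+1}\leq\frac{q-1}q,
\]
and the number of factors is at most $\sum(a_i-c_i)=r-q+1$. Summing
\eqref{eq:mukai} gives
\[
s-\chi(Q)\leq n\,\frac{(q-1)^2}{q}+(r-q+1).
\]
Since $\deg Q=\chi(Q)+qn$, this yields
\[
\deg Q-2sq\ \geq\ s(r-q)\Big(2-\frac1q\Big)-(r-q+1)\ \geq\ (s-2)(r-q)\ >\ 0.
\qedhere
\]
\end{proof}

\subsection{From the curve to the surface}

\begin{Prop}\label{prop:lift}
Let $F$ be a semistable torsion-free sheaf on $C$ of rank $r$ and degree $2rs$,
with $h^0(F)\geq r+s$. Then $h^0(F)=r+s$, and $F\cong E|_C$ for a unique $E\in M$.
Moreover $H^0(E)=H^0(F)$, and evaluation of sections gives an exact sequence
\begin{equation}\label{eq:ev}
0\to E'\to H^0(F)\otimes\cO_X\to E\to0
\end{equation}
in which $E'$ is stable and $v(E')=u$.
\end{Prop}

\begin{proof}
\emph{Step 1: the choice of sections.} For a subspace $V\subset H^0(F)$, let
$G_V\subset F$ be the subsheaf it generates, and put
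$\sigma(V)=\dim V-\rk_C G_V$. Among the subspaces which maximise $\sigma(V)$, choose one
of least dimension. Write $G=G_V$, $\rho=\rk_C G$ and $\sigma=\sigma(V)$. Then
\begin{equation}\label{eq:sigma}
\rho\leq r,\qquad \sigma\geq h^0(F)-r\geq s .
\end{equation}
Define $K$ by the exact sequence $0\to K\to V\otimes\cO_X\to G\to0$, so that
\[
v(K)=\big(\rho+\sigma,\,-\rho H,\,\rho+\sigma-\chi(G)\big).
\]
Semistability of $F$ gives $\deg G\leq2s\rho$, that is,
$-\chi(G)\geq\rho(n-2s)$. Thus $K$ satisfies the three inequalities of
Proposition \ref{prop:key}.

\smallskip
\emph{Step 2: the slopes of $K$ lie in $(-1,0)$.} Suppose that $0\neq A\subset K$
has $c_1(A)\geq0$, and let $\bar A$ be its saturation in $V\otimes\cO_X$. By Lemma
\ref{lem:trivial} the quotient $(V\otimes\cO_X)/\bar A$ is trivial. So
$\bar A=W\otimes\cO_X$ for a subspace $0\neq W\subset V$, and the torsion sheaf
$\bar A/A$ has $c_1\leq0$, hence finite support. The evaluation map
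$W\otimes\cO_X\to F$ factors through $\bar A/A$, so it vanishes, as $F$ is
torsion-free on $C$. This is absurd, and therefore $\mu^+(K)<0$.

Next suppose that $K$ has a torsion-free quotient $A\neq0$ with $\mu(A)\leq-1$.
Since $t$ annihilates $G$, multiplication by $t$ gives an inclusion
$V\otimes\cO_X(-H)\subset K$, which is an equality outside $C$. So $A(H)$ is
generically generated by global sections, and is trivial by Lemma
\ref{lem:trivial}. We obtain a non-zero map $\lambda\colon K\to\cO_X(-H)$. Its
restriction to $V\otimes\cO_X(-H)$ is given by a non-zero linear form $\ell$ on
$V$. The square
\[
\xymatrix{
K\ar[r]\ar[d]_{\lambda}&V\otimes\cO_X\ar[d]^{\ell}\\
\cO_X(-H)\ar[r]^-{t}&\cO_X}
\]
commutes, because it does so outside $C$. On cokernels it induces a surjection
$G\to\cO_C$, which kills the sections in $V'=\ker\ell$. Hence
$\rk_C G_{V'}\leq\rho-1$ and $\sigma(V')\geq\sigma$, contrary to the choice of $V$.
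Therefore $\mu^-(K)>-1$.

\smallskip
\emph{Step 3: the construction of $E$.} Proposition \ref{prop:key} now applies. It
gives $\rho=r$, $\sigma=s$ and $\deg G=2rs$. So $G=F$, and \eqref{eq:sigma} shows
that $h^0(F)=r+s$ and $V=H^0(F)$. It also gives a stable subsheaf $E'=K_1\subset K$
with $v(E')=u$, such that $K_2=K/E'$ is stable with $v(K_2)=w$. Put
$E=(V\otimes\cO_X)/E'$. Then $v(E)=(r+s,0,r+s)-u=v$, and we have an exact sequence
\[
0\to K_2\to E\to F\to0 .
\]

Suppose that the torsion subsheaf $T\subset E$ is non-zero. It meets $K_2$
trivially, so it embeds in $F$, and $c_1(T)=kH$ with $k=\rk_C T\geq1$. The sheaf
$E/T$ is globally generated with $c_1\leq0$, so it is $\cO_X^{\oplus r}$ by Lemma
\ref{lem:trivial}. Thus $k=1$ and $\chi(T)=\chi(E)-2r=s-r$. But then
$\deg T=rs+s-r>2s$, contradicting the semistability of $F$.

So $E$ is torsion-free. As $t$ annihilates $F$, multiplication by $t$ embeds
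$E(-H)$ in $K_2$. Both sheaves have Mukai vector $w$, so $E(-H)=K_2$. It follows
that $E$ is stable, so $E\in M$, and that $F=E/E(-H)=E|_C$.

\smallskip
\emph{Step 4: uniqueness.} Let $E_1\in M$ be any bundle with $E_1|_C\cong F$. Since
$h^0(F)=r+s$, Proposition \ref{prop:res} gives $H^0(E_1)=H^0(F)=V$. The evaluation
map $V\otimes\cO_X\to E_1$ sends $E'$ into $\ker(E_1\to F)=E_1(-H)$. By
\eqref{eq:slopes} and stability, $\Hom(E',E_1(-H))=0$. So the evaluation map
descends to a non-zero map $E\to E_1$, which must be an isomorphism.
\end{proof}

The second application of Proposition \ref{prop:key} is the following vanishing.

\begin{Prop}\label{prop:ext}
If $E\in M$ and $E'$ is stable with $v(E')=u$, then $\Ext^1_X(E',E(-H))=0$.
\end{Prop}

\begin{proof}
Consider an extension $0\to E(-H)\to K\to E'\to0$. By \eqref{eq:slopes} the slopes
of $K$ lie in $(-1,0)$, and $v(K)=u+w$ satisfies the three inequalities of
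Proposition \ref{prop:key} with equality. So $K$ has a stable subsheaf $K_1$ with
$v(K_1)=u$. Its slope is larger than that of $E(-H)$, so the composite $K_1\to E'$
is non-zero. It is therefore an isomorphism, and the extension splits.
\end{proof}

\section{The final results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Propositions \ref{prop:res} and \ref{prop:lift}, every semistable torsion-free
sheaf on $C$ of rank $r$ and degree $2rs$ with at least $r+s$ independent sections is a stable
vector bundle with $h^0=r+s$, and $\psi$ is a bijection. Restricting local
universal families on $X\times M$ to $C$ gives a morphism from $M$ to the moduli
space of stable bundles on $C$. It factors through the scheme $\BN$ because $M$ is
reduced. Thus $\psi$ is a bijective morphism, and $\BN$ is irreducible of dimension
two. It suffices to show that the tangent spaces of $\BN$ have dimension at most
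two. For then $\BN$ is smooth, and a bijective morphism between smooth connected
complex varieties is an isomorphism by Zariski's main theorem.

Let $F=E|_C\in\BN$ and $V=H^0(F)$. Since $h^0(F)=r+s$, the tangent space $T_F\BN$
consists of the first order deformations of $F$ to which all sections extend. In
other words, it is the kernel of the cup product map
\[
H^1(C,F^\vee\otimes F)\longrightarrow\Hom\big(V,H^1(F)\big).
\]
As $F^\vee\otimes F=E^\vee\otimes F$, this is the map
$\Ext^1_X(E,F)\to\Ext^1_X(V\otimes\cO_X,F)$ induced by \eqref{eq:ev}. Hence
$T_F\BN$ is the image of the lower connecting map in the commutative square
\[
\xymatrix{
\Hom_X(E',E)\ar[r]\ar[d]&\Ext^1_X(E,E)\ar[d]\\
\Hom_X(E',F)\ar[r]&\Ext^1_X(E,F),}
\]
whose vertical arrows are induced by $E\to F$. The left one is surjective, since
its cokernel embeds in $\Ext^1_X(E',E(-H))$, which vanishes by Proposition
\ref{prop:ext}. So $T_F\BN$ is contained in the image of
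$\Ext^1_X(E,E)\cong\mathbb{C}^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rec} and \ref{thm:main}]
Let $H_Y$ be the ample generator of $\Pic(Y)$. By adjunction $C^2=2g-2=H_Y^2$ on
$Y$, so $C\in|H_Y|$. Theorem \ref{thm:iso}, applied to $Y$, identifies $\BN$ with
$M_{Y,H_Y}(r,H_Y,s)$. Let $\cE$ be a $(1\times\beta)$-twisted universal bundle on
$Y\times\BN$, as in Theorem \ref{thm:dual}. Its restriction to $C\times\BN$ is a
twisted universal bundle for $\BN$; in particular such bundles exist.

Now $\cE|_{C\times\BN}$ and $\cU$ are twisted families of the same simple bundles
on $C$. If $\pi\colon C\times\BN\to\BN$ is the projection, it follows that
\[
L=\pi_*\mathcal{H}om\big(\cE|_{C\times\BN},\,\cU\big)
\]
is an $\alpha\beta^{-1}$-twisted line bundle and that
$\cE|_{C\times\BN}\otimes\pi^*L\cong\cU$. After tensoring $\cE$ with the pull-back of $L$, we may
therefore assume that $\beta=\alpha$ and $\cE|_{C\times\BN}=\cU$. The bundles
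$\cE|_{y\times\BN}$ then have Mukai vector $v'$. Theorem \ref{thm:dual} gives
$D^b(Y)\simeq D^b(\BN,\alpha)$ and an isomorphism
$Y\to M^\alpha_{\BN,H'}(v')$ which sends $p\in C$ to $\cU|_{p\times\BN}$. This
proves Theorem \ref{thm:rec}. The target does not depend on $Y$, and $X$ is one
of the possible surfaces $Y$, so Theorem \ref{thm:main} follows.
\end{proof}

\end{document}
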